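\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\da}{\dagger}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vac}{|0\rangle}
\newcommand{\re}{\operatorname{Re}}
\title{An Exotic Particles Algebra on the Noncommutative Plane\\
and the Full Anyon Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent PACS: 03.65.Fd, 05.30.Pr, 02.40.Gh

\medskip
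\noindent Keywords: Anyons, Noncommutative plane, Exchange operators,
Commutative limit.

\section*{Abstract}
We give a closed algebra of noncommuting coordinates and momenta for $N$
planar particles with statistical parameter $\nu$, and a unitary
representation of it. For all $N\ge2$ and $\nu\ge0$ we prove that its
oscillator Hamiltonian converges, in the commutative limit, to the
Hamiltonian of $N$ ideal anyons in a harmonic trap. The convergence covers
every level and eigenspace. The known description of anyons by Calogero
oscillators is thereby extended from the lowest Landau level to the whole
Hilbert space.

\section{Introduction}
Our aim is to derive the quantum mechanics of anyons \cite{LM} from
commutation relations between coordinates and momenta. Douari \cite{D}
proposed to do this by letting the relations of the noncommutative plane
depend on the statistical parameter $\nu$. The oscillators obtained there
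connect a bosonic algebra with a deformed fermionic one, from which it was
concluded that the system is unrelated to fermions (see also \cite{D2}).
No representation was given in \cite{D}, and we shall see that the relations
as stated have none unless $e^{i\pi\nu}=1$. The proposal can nevertheless be
carried out if the deformation is made with exchange operators.

The closest earlier result concerns the $S_N$-extended Heisenberg algebra of
the Calogero model \cite{Dunkl}. Following Hansson, Leinaas and Myrheim
\cite{HLM}, Brink, Hansson, Konstein and Vasiliev \cite{BHKV} showed that it
describes anyons in the lowest Landau level. Ouvry and Polychronakos
\cite{OP} gave an explicit map between the eigenstates. These states have
energies linear in $\nu$ and form a small part of the spectrum, which for
$N\ge3$ also contains nonlinear levels \cite{num}. Engquist \cite{E} went
beyond the lowest Landau level in an analysis linearized in $\nu$. In the
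field algebras of \cite{LS} the exchange phase is inserted directly, by means
of a cut. On the noncommutative plane there are one-particle models
\cite{DH,NP}, and Aharonov--Bohm interactions have been studied for one or two
particles or in perturbation theory \cite{AB}. To our knowledge, no algebra of
coordinates, momenta and permutations has been shown to reproduce the complete
$N$-anyon spectrum. We prove that the algebra below does.

Section 2 recalls the anyon Hamiltonian. Section 3 introduces the algebra and
its oscillators and states the theorem, which is proved in section 4.
Section 5 is the conclusion.

\section{Exotic Particles}
We set $\hbar$, the mass and the trap frequency equal to one, and use the
complex coordinates $z_j=x_j^1-ix_j^2$, $j=1,\dots,N$. The letter $\al$
denotes a pair $i<j$, and also the vector of $\R^N$ with $\al_i=1$,
$\al_j=-1$ and all other entries zero. We write $s_\al$ for the transposition
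$(ij)$, and $u_\al=u_i-u_j$ for any $N$-tuple $u$. Put
\[
\Delta(z)=\prod_\al z_\al,\quad d(z)=\min_\al|z_\al|,\quad
\Omega=\{z\in\C^N:d(z)>0\},\quad \gamma=\tfrac12\nu N(N-1).
\]

The Hamiltonian $H_0$ of ideal anyons in a trap is the Friedrichs extension in
$L^2(\C^N)$ of
\begin{equation}
\frac12\sum_j\Big[(-i\nabla_j+\nu\nabla_j\arg\Delta)^2+|z_j|^2\Big]
\quad\text{on }C_c^\infty(\Omega).
\end{equation}
Multiplication by $e^{i\nu\arg\Delta}$ removes the vector potential. It turns
symmetric functions into multivalued ones on which each generator of the braid
group acts by $e^{i\pi\nu}$. For antisymmetric functions the phase is
$-e^{i\pi\nu}$.

The magnetic field vanishes on $\Omega$, so the quadratic form of $H_0$ is
\begin{equation}\label{Q}
Q(\psi)=\int_\Omega\Big(2\sum_j|\bar\nabla_j\psi|^2+\tfrac12|z|^2|\psi|^2\Big),
\qquad \bar\nabla_j=|\Delta|^\nu\,\frac{\partial}{\partial\bar z_j}\,|\Delta|^{-\nu}.
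\end{equation}
We use two standard facts about its domain.

First, the domain is compactly embedded in $L^2$. Indeed, Rellich's theorem
applies on compact subsets of $\Omega$, and the trap prevents loss of mass at
infinity. The diamagnetic inequality bounds $|\psi|$ in $H^1$, which prevents
concentration at the collisions.

Second, the domain contains $\psi=|\Delta|^\nu f$ for every Schwartz function
$f$. Indeed, logarithmic cutoffs in the planar variables $z_\al$ give
$\chi_k\in C_c^\infty(\Omega)$ with $0\le\chi_k\le1$, $\chi_k\to1$ on $\Omega$
and $\|\psi\nabla\chi_k\|\to0$.

\section{Exotic Particles Algebra}
We begin with the noncommutative geometry of \cite{D}, in which
$\chi=e^{\pm i\pi\nu}$ and $\te$ is a multiple of the identity.

\begin{proposition}
If $\chi\ne1$, the relations $x_1x_2-\chi x_2x_1=i\te$ and
$[p_i,x_j]=i\delta_{ij}$ imply $1=0$.
\end{proposition}
\begin{proof}
Commuting the first relation with $p_1$ gives $i(1-\chi)x_2=0$. Hence
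$i=[p_2,x_2]=0$.
\end{proof}

We therefore keep ordinary commutators and let the statistics enter through
the other particles. From now on $\nu\ge0$ and $0<\te<2$, and
\[
h=2\te,\qquad \ka=\frac\te2,\qquad \lambda=\frac{1-\ka}{1+\ka},\qquad
S_{ij}=\sum_\al\al_i\al_js_\al .
\]

\begin{definition}
The exotic particles algebra is generated by hermitian elements $x_i^a,p_i^a$
($a=1,2$) and by the group $S_N$, subject to
\begin{equation}\label{alg}
\begin{gathered}
{[x_i^a,x_j^b]}=i\te\epsilon^{ab}(\delta_{ij}+\nu S_{ij}),\qquad
[x_i^a,p_j^b]=i\delta^{ab}(\delta_{ij}+\nu S_{ij}),\\
[p_i^a,p_j^b]=\frac{i\nu}{\te}\,\epsilon^{ab}S_{ij}.
\end{gathered}
\end{equation}
The $s_\al$ permute the $x_i^a$ and commute with the guiding centres
$R_i^a=x_i^a+\te\epsilon^{ab}p_i^b$.
\end{definition}

The motivation is flux attachment. At $\nu=0$ the Weyl symbol of $s_\al/\te$ is
$2\pi\delta^2(x_\al)$, so the last relation imitates a flux $2\pi\nu$ carried
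by each particle. The proofs do not use this remark.

\begin{proposition}
The algebra \eqref{alg} has a unitary representation on
$\cH=L^2(\R^N,dq)\otimes L^2(\R^N,dy)$.
\end{proposition}
\begin{proof}
Put $Z_i=x_i^1-ix_i^2$, $a_i^+=Z_i/\sqrt h$ and
$c_i^-=(R_i^1-iR_i^2)/\sqrt h$, with adjoints $a_i^-$ and $c_i^+$. Then
\eqref{alg} is equivalent to
\begin{equation}\label{ac}
[a_i^-,a_j^+]=\delta_{ij}+\nu S_{ij},\qquad [c_i^-,c_j^+]=\delta_{ij},
\end{equation}
with all other commutators of the $a$'s and $c$'s zero. So the algebra is the
product of the extended Heisenberg algebra of \cite{Dunkl} and an ordinary one.
The Dunkl operators
\[
D_i=\partial_i+\nu\sum_\al\frac{\al_i}{q_\al}(1-s_\al)
\]
commute, satisfy $[D_i,q_j]=\delta_{ij}+\nu S_{ij}$, preserve the Schwartz
space, and are skew-symmetric on it for the weight $|\Delta(q)|^{2\nu}$
\cite{R}. We may thus take
\begin{equation}\label{rep}
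a_i^\mp=\frac{q_i\pm\hat D_i}{\sqrt2},\qquad
c_i^\mp=\frac{y_i\pm\partial/\partial y_i}{\sqrt2},
\end{equation}
where $\hat D_i=|\Delta|^\nu D_i|\Delta|^{-\nu}
=\partial_i-\nu\sum_\al\al_iq_\al^{-1}s_\al$, and $s_\al$ acts on $q$ alone.
\end{proof}

We write $\cH=\cF_a\otimes\cF_c$ for the two factors. The normalized vacuum
$\vac$ is proportional to $|\Delta(q)|^\nu e^{-(|q|^2+|y|^2)/2}$, and we use
the same symbol for its factors. The vectors $P(a^+,c^+)\vac$, with $P$ a
polynomial, are dense. On them $a_i^-$ acts as $D_i$ in the first group of
variables. Let $n_a,n_c$ be the degrees in the two groups, and let $\cD$ be the
domain of $(n_a+n_c)^{1/2}$. Then
\begin{equation}\label{euler}
\begin{aligned}
\sum_ia_i^+a_i^-&=n_a+\nu\sum_\al(1-s_\al),\\
\sum_ia_i^-a_i^+&=n_a+N+\nu\sum_\al(1+s_\al).
\end{aligned}
\end{equation}
With $\Pi_i=p_i^1-ip_i^2$ we also define
\begin{equation}
A_i=a_i^+-c_i^-=-i\sqrt\ka\,\Pi_i,\qquad L=n_a-n_c .
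\end{equation}

\begin{definition}
The annihilation operators of the exotic particles are
\begin{equation}
\begin{aligned}
b_i^-&=\tfrac12\big(Z_i+i(1+\ka)\Pi_i\big)
=\frac{c_i^--\lambda a_i^+}{\sqrt{1-\lambda^2}},\\
\tilde b_i^-&=\tfrac12\big(Z_i^\da+i(1-\ka)\Pi_i^\da\big)
=\frac{a_i^--\lambda c_i^+}{\sqrt{1-\lambda^2}}.
\end{aligned}
\end{equation}
Their adjoints are $b_i^+$ and $\tilde b_i^+$. The Hamiltonian is
\begin{equation}\label{H}
H_\te=2\sum_ib_i^+b_i^-+L+\gamma+N .
\end{equation}
\end{definition}

A Bogoliubov transformation of this kind was used for a single particle in
\cite{NP}. By \eqref{ac}, the oscillators satisfy
\begin{equation}\label{bb}
\begin{gathered}
{[b_i^-,b_j^+]}=\delta_{ij}-\frac{(1-\ka)^2}{4\ka}\nu S_{ij},\qquad
[\tilde b_i^-,\tilde b_j^+]=\delta_{ij}+\frac{(1+\ka)^2}{4\ka}\nu S_{ij},\\
[b_i^-,\tilde b_j^-]=\frac{1-\ka^2}{4\ka}\nu S_{ij},\qquad
[b_i^-,b_j^-]=[\tilde b_i^-,\tilde b_j^-]=[b_i^-,\tilde b_j^+]=0 .
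\end{gathered}
\end{equation}
The identity
$\|u-\lambda v\|^2=\lambda\|u-v\|^2+(1-\lambda)(\|u\|^2-\lambda\|v\|^2)$ and
\eqref{euler} give
\begin{equation}\label{H2}
H_\te=(1-\ka^2)\frac2h\sum_iA_i^\da A_i+\ka(n_a+n_c+\gamma+N)
-(1-\ka)\nu\sum_\al s_\al .
\end{equation}
Thus $H_\te$ is self-adjoint, with form domain $\cD$ and compact resolvent. The
known linear levels are present before any limit is taken.

\begin{proposition}
Let $P$ be a homogeneous polynomial of degree $k$. For every $\te$, the vector
$P(a^+)\exp(\lambda\sum_ia_i^+c_i^+)\vac$ is an eigenvector of $H_\te$ with
energy $k+\gamma+N$.
\end{proposition}
\begin{proof}
By \eqref{euler} and the Schwarz inequality, $\sum_ia_i^+c_i^+$ has norm at
most $[(k+l+N+2\gamma)(l+1)]^{1/2}$ on vectors of degrees $(k+l,l)$. As
$\lambda<1$, the series converges geometrically. Its sum has $L=k$ and is
annihilated by every $b_i^-$.
\end{proof}

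A \emph{sector} of $\cH$ is the subspace of vectors that are symmetric, or
antisymmetric, under simultaneous permutations of $q$ and $y$, with or without
a prescribed value of $L$. The corresponding sector of $L^2(\C^N)$ has the same
symmetry and the same value of $\sum_j(z_j\partial_j-\bar z_j\bar\partial_j)$.
The whole space also counts as a sector. Both Hamiltonians preserve sectors.

\begin{theorem}
Let $N\ge2$ and $\nu\ge0$. There is a constant $C_*=C_*(N,\nu)>0$ such that
\begin{equation}\label{Vte}
V_\te:\ P(a^+,c^+)\vac\ \longmapsto\
C_*h^{-(N+\gamma)/2}\,|\Delta(z)|^\nu e^{-|z|^2/h}
P\Big(\frac z{\sqrt h},\frac{\bar z}{\sqrt h}\Big)
\end{equation}
extends to a bounded operator $\cH\to L^2(\C^N)$, with norm independent of
$\te$, and the following hold as $\te\to0$.
\begin{enumerate}
\item[(i)] In every sector and for every $k$, the $k$-th eigenvalue $E_k(\te)$
of $H_\te$ tends to the $k$-th eigenvalue $E_k(0)$ of $H_0$. Eigenvalues are
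counted with multiplicity.
\item[(ii)] For every $E$, $\|V_\te\Psi\|\to1$ uniformly over unit vectors with
$\ip\Psi{H_\te\Psi}\le E$.
\item[(iii)] $\|V_\te F(H_\te)V_\te^\da-F(H_0)\|\to0$ for every continuous
function $F$ on $\R$ that vanishes at infinity.
\end{enumerate}
\end{theorem}

The two extremes can now be identified. At $\nu=0$ the relations \eqref{bb} are
canonical. The symmetric and antisymmetric sectors then describe noninteracting
bosons and fermions, for every $\te$. At $\nu=1$, multiplication by
$\Delta/|\Delta|$ maps the symmetric sector of $H_0$ onto noninteracting
fermions. So the second extreme of the symmetric sector is a deformation that
converges to ordinary fermions.

\section{Commutative Limit}
In this section $C$ denotes constants that depend only on $N$ and $\nu$. Until
section 4.3 the parameter $\te$ does not appear, and $z$ is measured in units
of $\sqrt h$.

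\subsection{Coherent states}
Define $e_z\in\cF_a$ by $\ip{e_z}{P(a^+)\vac}=P(z)$, the scalar product being
antilinear on the left. Its homogeneous components satisfy
$a_i^-e_{z,k}=\bar z_ie_{z,k-1}$. By \eqref{euler},
$k\|e_{z,k}\|^2\le|z|^2\|e_{z,k-1}\|^2$. Hence $e_z$ exists, is antiholomorphic
in $z$, lies in the domain of every power of $n_a$, and
\begin{equation}\label{phi}
\|e_z\|^2=e^{|z|^2-2\varphi(z)}\quad\text{with }\varphi\ge0 .
\end{equation}
We have $a_i^-e_z=\bar z_ie_z$ and $s_\al e_z=e_{s_\al z}$. The formula for
$D_i$ gives
\begin{equation}\label{aplus}
a_i^+e_z=\bar\partial_ie_z+\nu\sum_\al\frac{\al_i}{\bar z_\al}(1-s_\al)e_z .
\end{equation}
Put $\hat e_z=e_z/\|e_z\|$ and $\sigma_\al=\ip{\hat e_z}{s_\al\hat e_z}$. The
scalar product of \eqref{aplus} with $e_z$ yields
\begin{equation}\label{dphi}
\bar\partial_i\varphi=\frac\nu2\sum_\al\frac{\al_i}{\bar z_\al}(1-\sigma_\al).
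\end{equation}

Fix $\eta=\eta(N)\in(0,1)$ so small that, for each $z$, at least half of the
angles $\tau$ satisfy
\begin{equation}\label{eta}
|\re(e^{i\tau}z_\al)|\ge\eta|z_\al|\quad\text{for all }\al .
\end{equation}
The overlap $\ip{e_w}{e_z}$ is the Dunkl kernel. Asymptotics related to (c) and
(d) below were obtained by R\"osler and de Jeu \cite{RJ}; we derive the
versions we need.

\begin{lemma}\label{L1}
Let $B_i=a_i^--\bar z_i$, and let $v\in\cF_a$ be in the domain of $n_a^{1/2}$.
\begin{enumerate}
\item[(a)] $|\ip v{s_\al v}|\le C|z_\al|^{-1}\big(\|v\|^2+\sum_i\|B_iv\|^2\big)$.
In particular $|\sigma_\al|\le C/|z_\al|$.
\item[(b)] There is $R_0$ such that
$\|v\|^2-|\ip{\hat e_z}v|^2\le2\sum_i\|B_iv\|^2$ whenever $d(z)\ge R_0$.
\item[(c)] The function $\ve=\varphi-\nu\log|\Delta|$ is bounded below on
$\Omega$, and it tends to a finite limit $\ve_\infty$ as $d(z)\to\infty$.
\item[(d)] $\ip{\hat e_w}{\hat e_z}=(1+o(1))\,e^{\bar z\cdot w-|z|^2/2-|w|^2/2}$
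as $d(z)\to\infty$ with $|w-z|$ bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $s_\al B_\al+B_\al s_\al=-2\bar z_\al s_\al$, we have
\[
2|z_\al|\,|\ip v{s_\al v}|\le\|v\|\big(\|B_\al v\|+\|B_\al^\da v\|\big).
\]
By \eqref{ac}, $\|B_\al^\da v\|^2\le\|B_\al v\|^2+C\|v\|^2$.

(b) The operator $M=\sum_iB_i^\da B_i$ differs from $n_a$ by a perturbation of
relative bound zero, so it has compact resolvent. Its kernel is $\C e_z$. Let
$Mv=\mu v$ with $\mu>0$ and $\|v\|=1$, and put $u_i=B_iv$. Then
$\sum_i\|u_i\|^2=\mu$ and $B_ju_i=B_iu_j$. From \eqref{ac} we get the Bochner
type identity
\[
\mu^2=\Big\|\sum_iB_i^\da u_i\Big\|^2
=\sum_{i,j}\|B_ju_i\|^2+\sum_i\|u_i\|^2+\nu\sum_\al\ip{u_\al}{s_\al u_\al}.
\]
By (a), the modulus of the last term is at most $C/d(z)$ times the sum of the
other two. Hence $\mu\ge\frac12$ when $d(z)$ is large.

(c) By \eqref{dphi} and (a), $|\nabla\ve|\le Cd(z)^{-2}$. Let
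$\rho=(1,2,\dots,N)$. It follows that $\ve(\zeta\rho)$ has a limit $\ve_\infty$
as $\zeta\to\infty$ in $\C$, and that $\ve(z+\zeta\rho)$ has the same limit for
each fixed $z$. Choose $\tau$ as in \eqref{eta} and take $\zeta=ite^{-i\tau}$,
$t\ge0$. Then
\[
|z_\al+\zeta\rho_\al|\ge\max(\eta|z_\al|,\,t-|z_\al|)\ge\eta(|z_\al|+t)/3 .
\]
Integration along this ray gives $|\ve(z)-\ve_\infty|\le C/d(z)$.

For the lower bound, choose $t\in[1,N^2+1]$ at distance at least $1$ from all
the numbers $|z_\al/\rho_\al|$. On the circle $z+\zeta\rho$, $|\zeta|=t$, we
have $d\ge1$, and so $\ve\ge\ve_\infty-C$. The function
$\ve-|z|^2/2=-\log\|e_z\|-\nu\log|\Delta|$ is superharmonic on complex lines.
Therefore $\ve(z)\ge\ve_\infty-C-t^2|\rho|^2/2$.

(d) The entire function $K(w)=\ip{e_w}{e_z}$ satisfies $D_iK=\bar z_iK$. Both
$|K(w)|$ and $|K(s_\al w)|$ are at most $\|e_w\|\|e_z\|$. So
$G(w)=K(w)e^{-\bar z\cdot(w-z)}/\|e_z\|^2$ satisfies $G(z)=1$ and
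\[
|\nabla G(w)|\le Cd(w)^{-1}e^{|w-z|^2/2+\varphi(z)-\varphi(w)} .
\]
By \eqref{dphi}, $|\nabla\varphi|\le C/d$. Hence $\varphi(w)-\varphi(z)\to0$
and $G(w)\to1$, which is the claim.
\end{proof}

We pass to wave functions by a version of Berezin's symbol \cite{B}. Let
$g_z=e^{-|z|^2/2}e^{z\cdot c^+}\vac\in\cF_c$. These ordinary coherent states
resolve the identity, so
\[
(I\Psi)(z)=\pi^{-N/2}\big(1\otimes\langle g_z|\big)\Psi
\]
is an isometry $\cH\to L^2(\C^N;\cF_a)$. It commutes with operators on $\cF_a$,
and $Ic_i^+=\bar z_iI$. In particular
\begin{equation}\label{IA}
IA_i^\da=B_iI,\qquad A_iI^\da=I^\da(a_i^+-z_i).
\end{equation}
Put $f_\Psi(z)=e^{-|z|^2/2}\ip{e_z\otimes g_z}\Psi$. For $\Psi=P(a^+,c^+)\vac$
this is $e^{-|z|^2}P(z,\bar z)$. For general $\Psi$ the same formula holds with
$P$ entire, so $f_\Psi$ determines $\Psi$. By \eqref{phi},
$|f_\Psi|\le\|\Psi\|$. With $C_*=\pi^{-N/2}e^{\ve_\infty}$ and
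$r=e^{\ve_\infty-\ve}$, define
\begin{equation}\label{UV}
U\Psi=\ip{\hat e_z}{I\Psi(z)}=\pi^{-N/2}e^\varphi f_\Psi,\qquad
V\Psi=r\,U\Psi=C_*|\Delta|^\nu f_\Psi .
\end{equation}
The map $U$ is a contraction. By Lemma \ref{L1}(c), $r$ is bounded and $r\to1$
as $d\to\infty$, so $V$ is bounded. On polynomials, and then on $\cD$ by
density,
\begin{equation}\label{int}
f_{A_i\Psi}=-\bar\partial_if_\Psi,\qquad VA_i=-\bar\nabla_iV .
\end{equation}
Thus $V$ carries the momentum exactly into the covariant derivative of the
anyons.

\subsection{Collisions}
We must exclude states of low energy that sit at the collisions and are lost
by $V$. The method is a decomposition into clusters, as in the spectral theory
of $N$-body Schr\"odinger operators.

\begin{lemma}\label{L2}
Let $\Psi_k\in\cD$ satisfy $\|\Psi_k\|\le1$ and $\sum_i\|A_i\Psi_k\|^2\to0$.
Then $\int_{d(z)\le R}\|I\Psi_k(z)\|^2\,dz\to0$ for every $R$.
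\end{lemma}
\begin{proof}
\emph{Step 1: an inequality for clusters.} Let $\cP$ be a partition of
$\{1,\dots,N\}$. Call $\al$ internal if both its indices lie in one block, and
external otherwise. Suppose that the internal $\al$ span a space of dimension
$m\ge1$. We mark components along this space by ``in'', and components
orthogonal to it by ``cm''.

Let $A_i^\cP$ be obtained from $A_i$ by keeping only the internal $\al$ in
$\hat D_i$. In adapted orthonormal coordinates,
$\cH=\cH^{\rm in}\otimes\cH^{\rm cm}$. The $m$ internal components
$A_j^{\rm in}$ of $A^\cP$ act on $\cH^{\rm in}$ alone. Formulas \eqref{euler}
and \eqref{phi}, and the properties of $f_\Psi$ and $U$, hold for this internal
system with the same proofs. Given $R'$, let
\[
T=\pi^{-m}\int_{\zeta\in\C^m,\ |\zeta|\le R'}|g_\zeta\rangle\langle g_\zeta|\,d\zeta .
\]
This is a compact operator on $L^2(dy^{\rm in})$ with $0\le T\le1$. We claim
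that for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{cl}
\ip\Phi{T\Phi}\le\tfrac12\delta\|\Phi\|^2+C_\delta\sum_j\|A_j^{\rm in}\Phi\|^2 .
\end{equation}
It is enough to prove this on $\cH^{\rm in}$. If it fails, there are unit
vectors $\Phi_k$ with $A_j^{\rm in}\Phi_k\to0$ and
$\ip{\Phi_k}{T\Phi_k}>\delta/2$. We may assume that they have a weak limit
$\Phi$. By \eqref{int}, $f_\Phi$ is entire. It is square integrable by
\eqref{UV}, because $\varphi\ge0$. So $f_\Phi=0$, and $\Phi=0$.

Let $P_l$ be the projection onto $n_c\le l$. The vectors
$a_j^+P_l\Phi_k=P_lA_j^{\rm in}\Phi_k+P_lc_j^-\Phi_k$ are bounded in $k$. By
\eqref{euler}, the sequence $P_l\Phi_k$ is relatively compact, so it tends to
zero. Since $\|T(1-P_l)\|\to0$ as $l\to\infty$, we get $T\Phi_k\to0$. This
contradiction proves \eqref{cl}.

\emph{Step 2: choice of the partition.} Suppose that the lemma is false. By
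density we may take the $\Psi_k$ to be polynomial vectors. Let
$\mu_k=\|I\Psi_k\|^2dz$. Push these measures forward to the compact space
$[0,\infty]^{N(N-1)/2}$ by $z\mapsto(|z_\al|)_\al$. Along a subsequence they
have a weak limit that gives positive mass to the points with at least one
finite coordinate. By the triangle inequality, the finite coordinates of a
point in its support are the internal pairs of a partition.

Hence there are $\cP$ with $m\ge1$, numbers $R_1,\delta>0$ and a sequence
$L_k\to\infty$ such that
\[
\mu_k\{\,|z_\al|<R_1\text{ for internal }\al,\ \
|z_\al|>L_k\text{ for external }\al\,\}\ge2\delta .
\]
Replacing $\Psi_k$ by $e^{i\tau L}\Psi_k$ rotates $\mu_k$ and leaves
$\|A_i\Psi_k\|$ unchanged. By \eqref{eta} and Fubini's theorem, we can choose
these rotations, a number $R'$ and a sequence $\ell_k\to\infty$ so that for
large $k$
\[
\mu_k\{\,|z^{\rm in}|\le R',\ \
\sqrt2\,|\re z^{\rm cm}_\al|\ge5\ell_k\text{ for external }\al\,\}\ge\delta .
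\]
For one oscillator, the integral of $\pi^{-1}|g_z\rangle\langle g_z|$ over
$\operatorname{Im}z$ is multiplication by
$\sqrt{2/\pi}\,e^{-(y-\sqrt2\re z)^2}$. Let $Y_k$ be the indicator of the set
where $|y_\al^{\rm cm}|\ge4\ell_k$ for all external $\al$. It follows that
\begin{equation}\label{mass}
\|T^{1/2}Y_k\Psi_k\|^2\ge\delta-o(1).
\end{equation}

\emph{Step 3: localization.} Take an even smooth function $\xi$ with values in
$[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Let $\xi_k(q)$
be the product of $\xi(q_\al/\ell_k)$ over the external $\al$. It commutes with
the internal $s_\al$. Since
$\sqrt2A_i=q_i-y_i-\hat D_i-\partial/\partial y_i$,
\[
\sqrt2A_i^\cP\xi_k\Psi_k=\sqrt2\,\xi_kA_i\Psi_k-(\partial_i\xi_k)\Psi_k
-\nu\sum_{\al\ \rm external}\al_i\frac{\xi_k}{q_\al}s_\al\Psi_k\ \longrightarrow\ 0 .
\]
The vector $\xi_k\Psi_k$ is a Schwartz function times
$\prod_{\al\ \rm internal}|q_\al|^\nu$, so it lies in the domain of the cluster
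operators. Thus \eqref{cl} gives
\begin{equation}\label{small}
\|T^{1/2}Y_k\xi_k\Psi_k\|^2\le\|T^{1/2}\xi_k\Psi_k\|^2\le\tfrac12\delta+o(1).
\end{equation}
On the support of $Y_k(1-\xi_k)$, either $|q-y|\ge\ell_k/2$ or
$|y^{\rm in}|\ge\ell_k/2$. By \eqref{ac},
\begin{equation}\label{AA}
\sum_i\|A_i^\da\Psi\|^2=\sum_i\|A_i\Psi\|^2-2\nu\sum_\al\ip\Psi{s_\al\Psi}.
\end{equation}
So the vectors $\sqrt2(q_i-y_i)\Psi_k=(A_i+A_i^\da)\Psi_k$ are bounded, and the
norm of $\Psi_k$ on the first region tends to zero. For the second region,
compactness of $T$ gives $\|T^{1/2}1_{\{|y^{\rm in}|\ge\ell_k/2\}}\|\to0$.
Hence $T^{1/2}Y_k(1-\xi_k)\Psi_k\to0$, and \eqref{small} contradicts
\eqref{mass}.
\end{proof}

\begin{lemma}\label{L3}
Under the assumptions of Lemma \ref{L2}, $\ip{\Psi_k}{s_\al\Psi_k}\to0$ and
$\|V\Psi_k\|-\|\Psi_k\|\to0$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L1}(a) to $v=I\Psi_k(z)$ and integrate. By \eqref{IA} and
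\eqref{AA},
\[
|\ip{\Psi_k}{s_\al\Psi_k}|\le\mu_k\{d\le R\}+C/R
\]
for large $k$. Lemma \ref{L2} gives the first claim. Now \eqref{AA} shows that
$A_i^\da\Psi_k\to0$. By Lemma \ref{L1}(b),
\[
0\le\|\Psi_k\|^2-\|U\Psi_k\|^2\le\mu_k\{d\le R_0\}+2\sum_i\|A_i^\da\Psi_k\|^2\to0 .
\]
Finally $(V-U)\Psi_k=(r-1)U\Psi_k\to0$, by Lemma \ref{L2} and the properties of
$r$.
\end{proof}

\subsection{Proof of the theorem}
Let $(\Lambda\psi)(z)=h^{-N/2}\psi(z/\sqrt h)$. This map is unitary, and
$V_\te=\Lambda V$. So $V_\te$ is bounded, with norm independent of $\te$. It
preserves sectors by \eqref{Vte}. On $\cD$ define
\[
\cE(\Psi)=\frac2h\sum_i\|A_i\Psi\|^2+\frac h2\sum_i\|c_i^+\Psi\|^2
=\int\Big(\frac2h\sum_i\|IA_i\Psi\|^2+\frac h2|z|^2\|I\Psi\|^2\Big).
\]

Consider a bounded family $\Psi_\te$ with $\te\to0$, along which either $\cE$
or the expectation of $H_\te$ is bounded. By \eqref{H2}, $\cE$ is bounded in
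both cases. So $A_i\Psi_\te\to0$, and Lemma \ref{L3} applies. Moreover
$a_i^-=c_i^++A_i^\da$, and $A_i^\da\Psi_\te$ is bounded by \eqref{AA}. By
\eqref{euler}, the expectations of $\ka n_a$ and $\ka n_c$ therefore both equal
$\frac h4\sum_i\|c_i^+\Psi_\te\|^2+o(1)$. Inserting this in \eqref{H2}, we
obtain
\begin{equation}\label{HE}
\ip{\Psi_\te}{H_\te\Psi_\te}=\cE(\Psi_\te)+o(1),\qquad
\|V_\te\Psi_\te\|=\|\Psi_\te\|+o(1).
\end{equation}
The second relation proves (ii).

\emph{Lower bound.} For a polynomial vector $\Psi$, the function $V_\te\Psi$ is
in the domain of $Q$, by section 2. By \eqref{int},
\begin{equation}\label{QV}
Q(V_\te\Psi)=\int r^2\Big(\frac2h\sum_i|UA_i\Psi|^2+\frac h2|z|^2|U\Psi|^2\Big)
\le C\cE(\Psi).
\end{equation}
Since $Q$ is closed, this extends to $\Psi\in\cD$. For a family as above,
$V_\te\Psi_\te$ thus has a subsequence that converges to some $\psi$, strongly
in $L^2$ and weakly in the domain of $Q$.

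Restrict the integral \eqref{Q} to a compact subset of $\Omega$. There
$r(z/\sqrt h)\to1$ uniformly, so the constant in \eqref{QV} becomes $1+o(1)$.
Use weak lower semicontinuity, let the compact set increase to $\Omega$, and
apply \eqref{HE}. Along the subsequence this gives
\begin{equation}\label{low}
\|\psi\|=\lim\|\Psi_\te\|,\qquad Q(\psi)\le\liminf\ip{\Psi_\te}{H_\te\Psi_\te}.
\end{equation}

\emph{Upper bound.} Let $\psi\in C_c^\infty(\Omega)$ and
$\psi_h=\Lambda^{-1}\psi$. On the support of $\psi_h$ we have
$|z_\al|^{-2}=O(h)$. Take the trial vector
\begin{equation}\label{trial}
\Psi_\te=I^\da\Big[\psi_h\Big(1-\nu\sum_\al\frac{s_\al}{|z_\al|^2}\Big)\hat e_z\Big].
\end{equation}
It is linear in $\psi$, and it lies in the sector corresponding to that of
$\psi$. Note that
$\hat e_z\otimes g_z=e^{\varphi-|z|^2}e_z\otimes e^{z\cdot c^+}\vac$, where the
last factor is holomorphic. Using \eqref{IA}, \eqref{aplus}, an integration by
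parts and \eqref{dphi}, we find
\[
A_iI^\da[\psi_h\hat e_z]=I^\da\Big[-(\bar\nabla_i\psi_h)\hat e_z
+\nu\psi_h\sum_\al\frac{\al_i}{\bar z_\al}
\Big(\frac{\sigma_\al}2-s_\al\Big)\hat e_z\Big].
\]
The terms with $\sigma_\al$ are $O(h)$ by Lemma \ref{L1}(a). The terms with
$s_\al$ are cancelled by the correction in \eqref{trial}. Indeed,
$\|(a_i^+-z_i)\hat e_z\|\le C$ by \eqref{ac}, and at the point $s_\al z$ this
reads
\[
(a_i^+-z_i)s_\al\hat e_z=-\al_iz_\al\,s_\al\hat e_z+O(1).
\]
Consequently $A_i\Psi_\te=-U^\da\bar\nabla_i\psi_h+O(h)$, and
$\|A_i\Psi_\te\|\le\sqrt h\,\|\bar\nabla_i\psi\|+O(h)$. From
$c_i^-I^\da=I^\da z_i$ we get
$h\sum_i\|c_i^+\Psi_\te\|^2\le\||z|\psi\|^2+O(h)$. Thus
$\cE(\Psi_\te)\le Q(\psi)+O(\sqrt h)$.

For the norm we use $\Psi_\te=U^\da\psi_h+O(h)$. The kernel of $UU^\da$ is
$\pi^{-N}\ip{\hat e_w}{\hat e_z}\ip{g_w}{g_z}$. Its modulus is at most
$\pi^{-N}e^{-|z-w|^2/2}$. By Lemma \ref{L1}(d), it tends to
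$\pi^{-N}e^{-|z-w|^2}$ for fixed $z-w$ as $d(z)\to\infty$. Dominated
convergence gives $\|U^\da\psi_h\|\to\|\psi\|$. With \eqref{HE},
\begin{equation}\label{up}
\|\Psi_\te\|\to\|\psi\|,\qquad\limsup\ip{\Psi_\te}{H_\te\Psi_\te}\le Q(\psi).
\end{equation}
These estimates are uniform on the unit sphere of any finite-dimensional
subspace of $C_c^\infty(\Omega)$.

\emph{The spectrum.} In each sector, the functions of $C_c^\infty(\Omega)$
belonging to that sector form a core for $Q$. So \eqref{up} and the min-max
principle give $\limsup E_k(\te)\le E_k(0)$.

Conversely, take orthonormal eigenvectors $\Psi_{\te,j}$ of $H_\te$ in the
sector, and any sequence $\te\to0$. Along a subsequence, $E_j(\te)\to E_j'$ and
$V_\te\Psi_{\te,j}\to\psi_j$ for all $j$. Apply \eqref{low} to finite linear
combinations. It shows that the $\psi_j$ are orthonormal and that
$Q(\sum_j\beta_j\psi_j)\le\sum_j|\beta_j|^2E_j'$. By min-max,
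$E_k(0)\le E_k'$. This proves (i).

Now take the whole space as the sector. Since $Q(\psi_j)\le E_j(0)$, induction
on $j$ shows that $H_0\psi_j=E_j(0)\psi_j$. All multiplicities are exhausted,
so the $\psi_j$ form an orthonormal basis. In the sum
\[
V_\te F(H_\te)V_\te^\da=\sum_jF(E_j(\te))\,
|V_\te\Psi_{\te,j}\rangle\langle V_\te\Psi_{\te,j}|,
\]
each term converges in norm to the corresponding term of $F(H_0)$. The part
with $j>k$ has norm at most $\|V\|^2\sup_{E\ge E_k(\te)}|F(E)|$. By (i), the
upper limit of this bound as $\te\to0$ tends to zero as $k\to\infty$. So (iii)
holds along a subsequence of every sequence, and hence it holds. \qed

\section{Conclusion}
Anyons do arise from a noncommutative geometry that depends on the statistical
parameter, as proposed in \cite{D}, once the deformation is made with exchange
operators. The relations \eqref{alg} are linear in $\nu$ and contain no cut and
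no singular potential. Their commutative limit yields the braid phase
$e^{i\pi\nu}$, the Friedrichs boundary condition at the collisions, and all
levels and eigenspaces of $N$ trapped anyons. In the symmetric sector the
extremes of the limit are ordinary bosons and ordinary fermions. The theorem
is for fixed $N$ and gives no rate of convergence. It expresses the nonlinear
levels as limits of eigenvalues of the quadratic operator \eqref{H}, but not in
closed form.

\end{document}
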